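\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\US}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\Slin}{S_{\mathrm{lin}}}

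\begin{document}

\title[Breakdown of the nonlinear scattering matrix]{Breakdown of the Scattering Matrix for Cubic Helmholtz Eigenfunctions in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Helmholtz equation $(\Delta-1)u=\pm|u|^2u$ on $\R^2$, where the potential $|u|^2$ is long range. We show that small solutions with some angular regularity have the form
\[
u=r^{-1/2}\Big(e^{-i(r-\gamma_-\log r)}f(\theta)+e^{i(r-\gamma_+\log r)}b(\theta)+o(1)\Big),\qquad r\to\infty,
\]
with $\gamma_\pm$ explicit in terms of $f$ and $b$. Our main result is that the scattering problem $f\mapsto b$ is ill posed in every neighbourhood of zero. There are solutions tending to zero whose incoming data tend to zero in $C^\infty$, while their outgoing data tend to infinity in $H^s$ for every $s>1/2$. This contrasts with the short range theory of Gell-Redman, Hassell and Shapiro, and with long range scattering for the Schr\"odinger equation. When the nonlinearity is confined to a disc of radius $R$, the same mechanism gives two solutions with the same incident wave, of amplitude $(\log R)^{-1/2}$. This order of magnitude is sharp.
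\end{abstract}

\maketitle

\section{Introduction and statement of results}

We consider the Helmholtz equation with a Kerr nonlinearity in the plane,
\begin{equation}\label{eq:main}
(\Delta-1)u+\kappa|u|^2u=0,\qquad \kappa=\pm1,
\end{equation}
where $\Delta$ is the positive Laplacian on $\R^2$ and $u$ is smooth and complex valued. Any eigenvalue $\lambda^2>0$ can be scaled to $1$. For $\kappa=1$ this is the Ginzburg--Landau equation. Our subject is the relation between the incoming and outgoing data of small solutions. For a short range nonlinearity on $\R^n$, these data are the coefficients $f$ and $b$ in
\begin{equation}\label{eq:short}
u\sim r^{-(n-1)/2}\big(e^{-ir}f+e^{ir}b\big),
\end{equation}
and $f\mapsto b$ is the nonlinear scattering matrix. Improving on \cite{ghsz}, Gell-Redman, Hassell and Shapiro proved the following.

\begin{theorem*}[\cite{ghs}]
Let $p$ be odd with $(p-1)(n-1)/2>2$, and let $k>\max(1,(n-1)/2)$ be an integer. Every small $f\in H^k(\US^{n-1})$ is the incoming data of a solution of $(\Delta-1)u=\pm|u|^{p-1}u$. The solution is unique in a small ball of a suitable weighted space, and $b\in H^k(\US^{n-1})$.
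\end{theorem*}

The number $(p-1)(n-1)/2$ is the decay rate of the potential $|u|^{p-1}$. Among odd $p\ge3$ and $n\ge2$ it exceeds $1$ in every case but \eqref{eq:main}, where it equals $1$. The cubic Schr\"odinger equation on the line has the same borderline decay. There one inserts a logarithmic phase and obtains a modified scattering operator near zero \cite{oz,hn98,ca,hn06}. One would therefore expect the theorem above to hold for \eqref{eq:main}, perhaps with a loss of derivatives, once \eqref{eq:short} is replaced by
\begin{equation}\label{eq:asy}
\begin{gathered}
u=r^{-1/2}\Big(e^{-i(r-\gamma_-\log r)}f(\theta)+e^{i(r-\gamma_+\log r)}b(\theta)+E(r,\theta)\Big),\qquad E\to0,\\
\gamma_-=\tfrac\kappa2\big(|f|^2+2|b|^2\big),\qquad \gamma_+=\tfrac\kappa2\big(|b|^2+2|f|^2\big).
\end{gathered}
\end{equation}
We prove that \eqref{eq:asy} is the correct expansion, but that $f$ does not control $b$, however small and smooth $f$ may be.

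We first need another way to label solutions. Give $\US^1$ its normalized measure, and write $v_\ell$ for the Fourier coefficients of $v$. For $\ell\in\mathbb Z$ put
\[
j_\ell=\sqrt{\pi r/2}\,J_{|\ell|}(r),\quad y_\ell=\sqrt{\pi r/2}\,Y_{|\ell|}(r),\quad r_\ell=\max(|\ell|,1),\quad \vartheta_\ell=\tfrac{|\ell|\pi}2+\tfrac\pi4 .
\]
With $w=r^{1/2}u$, the \emph{interior data} of $u$ is the Fourier series $g$ with coefficients
\begin{equation}\label{eq:interior}
g_\ell=\tfrac12e^{i\vartheta_\ell}\big(w_\ell y_\ell'-w_\ell'y_\ell\big)(r_\ell).
\end{equation}
Thus each angular mode is read off at its turning point. For the linear equation one has $f=g$ and $b=\Slin g$, where $\Slin g(\theta)=-ig(\theta+\pi)$.

\begin{theorem}\label{thm:asy}
Let $s>1/2$. There are $\epsilon_0,c,\nu>0$ with the following properties.

\textup{(i)} If $\|g\|_{H^s}\le c$, exactly one solution $u[g]$ of \eqref{eq:main} has interior data $g$ and satisfies $r^{1/2}|u|\le\epsilon_0$. It obeys $r^{1/2}|u|\le C\|g\|_{H^s}$ and \eqref{eq:asy}, with $E=O(r^{-\nu})$ uniformly in $\theta$ and $\|f\|_{L^2}=\|b\|_{L^2}$. On this ball the map $g\mapsto(f,b)$ is injective, and continuous for the $L^2$ topologies.

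\textup{(ii)} If in addition $g\in C^\infty$, then $f,b\in C^\infty$. Given $t\ge s$ and $\eta>0$, if $\|g\|_{H^s}$ is small enough in terms of $t$ and $\eta$, then
\begin{equation}\label{eq:tame}
\|f-g\|_{H^{t-\eta}}+\|b-\Slin g\|_{H^{t-\eta}}\le C\|g\|_{H^s}\|g\|_{H^t}.
\end{equation}

\textup{(iii)} Conversely, for each $\eta>0$ there is $\epsilon>0$ such that every solution with $r^{1/2}|u|\le\epsilon$ and $r^{-1}\partial_\theta u=O(r^{-1/2-\eta})$ satisfies \eqref{eq:asy}, with $f,b$ bounded and $E\to0$ in $L^2(\US^1)$.
\end{theorem}

With $\eta=0$, the second hypothesis in (iii) follows from the first. The pair $(f,b)$ is determined by $u$: averaging \eqref{eq:asy} against $e^{\pm ir}$ over a period gives first $|f|$ and $|b|$, and then the phases. It follows from \eqref{eq:tame} that the incoming data can be prescribed to all orders in the amplitude (Corollary~\ref{cor:formal}). The breakdown described next is therefore invisible to perturbation theory.

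\begin{theorem}[Main Theorem]\label{thm:main}
Let $s>1/2$, $N\ge1$ and $0<\epsilon\le1$. For every sufficiently large $k\in4\NN$ there is a solution $u$ of \eqref{eq:main}, satisfying \eqref{eq:asy} with $f,b\in C^\infty(\US^1)$, such that
\begin{equation}\label{eq:mainest}
\sup r^{1/2}|u|+|f_0|\le C(\log k)^{-1/2},\qquad \|f-f_0\|_{H^N}\le k^{-N},\qquad |b_k|\ge c\,\epsilon k^{-s}.
\end{equation}
Here $f_0$ is the mean of $f$, and $c,C>0$ are independent of $k$. The interior data of $u$ is a trigonometric polynomial with $c\epsilon\le\|g\|_{H^s}\le\epsilon$.

In particular, there are solutions $u^{(j)}$ such that $r^{1/2}u^{(j)}\to0$ uniformly and
\[
f^{(j)}\to0\ \text{ in }C^\infty(\US^1),\qquad \|b^{(j)}\|_{H^s}\to\infty\ \text{ for every }s>1/2.
\]
\end{theorem}

So no loss of derivatives, however large, restores an estimate for $b$ in terms of $f$. There is no H\"older estimate either. The constant $f_0$ is the incoming data of a radial solution, whose outgoing data is constant, and $N$ in \eqref{eq:mainest} is arbitrary. Furthermore, for any $s>1/2$ and any $N$, the following two assertions cannot both hold.
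\begin{itemize}
\item[(E)] For each $\epsilon'>0$, every $f$ small enough in $H^N$ is the incoming data of some $u[g]$ with $\|g\|_{H^s}\le\epsilon'$.
\item[(U)] For some $\epsilon>0$, the solutions $u[g]$ with $\|g\|_{H^s}\le\epsilon$ have distinct incoming data.
\end{itemize}
To see this, apply (E) with $\epsilon'=c\epsilon/2$ to the data $f$ in Theorem~\ref{thm:main}. We do not determine which of (E) and (U) fails, and we do not exhibit a single solution with smooth $f$ and nonsmooth $b$. For a medium of finite extent we can show that uniqueness fails.

\begin{theorem}\label{thm:disc}
Consider $C^1$ solutions of $(\Delta-1)u+\kappa\mathbf 1_{\{r<R\}}|u|^2u=0$ such that $u-u_{\mathrm{inc}}$ satisfies the outgoing Sommerfeld condition, where $(\Delta-1)u_{\mathrm{inc}}=0$. There are $c,C>0$ such that the following holds for all large $R$.

\textup{(i)} Each $u_{\mathrm{inc}}$ has at most one solution with $\sup_{r<R}r^{1/2}|u|\le c(\log R)^{-1/2}$.

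\textup{(ii)} Some constant multiple $u_{\mathrm{inc}}$ of $J_0(r)$ has both a radial and a nonradial solution with $\sup_{r<R}r^{1/2}|u|\le C(\log R)^{-1/2}$.
\end{theorem}

No logarithmic phase enters Theorem~\ref{thm:disc}, so the degeneracy is not caused by the normalization of the phases in \eqref{eq:asy}. Its cause is the presence of two counterpropagating waves at each point. The equation for a perturbation $h$ contains the term $u^2\bar h$, and $u^2$ has a part of size $2|fb|/r$ without fast oscillation. This term converts $h$ into its phase conjugate. If $|f|=|b|=A$ and $h$ has angular frequency $\ell$, the conversion accumulated over $\ell<r<\ell^2$ has size $\tau=\kappa A^2\log\ell$, which is unbounded for every $A>0$. We show that for $\ell\in4\NN$ the linearized map from interior to incoming data has, to leading order, the determinant
\begin{equation}\label{eq:D0}
D_0(\tau)=\cos2\tau+8\tau\sin2\tau .
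\end{equation}
At a zero of $D_0$ the perturbation radiates outward with no incoming part.

Section 2 constructs a right inverse of $\Delta-1$ on spaces that allow slow growth. Section 3 proves Theorem~\ref{thm:asy}. Section 4 analyzes the linearization at a radial solution and derives \eqref{eq:D0}. Section 5 passes to the nonlinear equation and proves Theorems~\ref{thm:main} and~\ref{thm:disc}.

Small solutions built on linear waves go back to Guti\'errez \cite{gu}. In the plane, Mandel \cite{ma} reaches $p>11/3$, and the variational method of \cite{ev} needs $p\ge5$. Radial solutions for all exponents are studied in \cite{mmp}, and localized nonlinearities with large incident waves in \cite{cew}. In optics, the oscillation threshold of a phase conjugating slab is due to Yariv and Pepper \cite{yp}, and transverse instability of counterpropagating beams to Firth and Par\'e \cite{fp}. The new feature here is that the threshold is exceeded by arbitrarily weak waves. Mandel and Scheider \cite{ms} used asymptotic phases to detect bifurcation in a radial Helmholtz system on $\R^3$. Our truncation of the nonlinearity is the usual device of centre manifold theory, and the reduction to an ODE along rays follows \cite{hn98,ls}.

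\section{A right inverse of $\Delta-1$ on weighted spaces}

\subsection{Bessel functions and weighted spaces}

Put $\cN(w)=|w|^2w$ and $D_\theta=-i\partial_\theta$. For $w=r^{1/2}u$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:w}
w''+w-r^{-2}\big(D_\theta^2-\tfrac14\big)w=\kappa r^{-1}\cN(w).
\end{equation}
On the $\ell$th mode the homogeneous equation has the solutions $j_\ell,y_\ell$, with $j_\ell y_\ell'-j_\ell'y_\ell=1$. Let $\sh_\ell=j_\ell+iy_\ell$, and for $\ell\ge1$ define
\[
M_{\pm\ell}(r)=\frac{r^{1/2}}{(|r^2-\ell^2|+\ell^{4/3})^{1/4}},\qquad
\mathcal E_\ell(r)=\exp\Big(-\int_{\min(r,\ell)}^\ell\sqrt{\ell^2/r'^2-1}\,dr'\Big).
\]
We use three standard estimates, with constants independent of $\ell$:
\begin{gather}
|j_\ell|\le CM_\ell\mathcal E_\ell,\qquad |y_\ell|\le CM_\ell/\mathcal E_\ell\qquad(\ell\ge1),\label{eq:B1}\\
\sh_\ell=\omega^{-1/2}e^{iS}\big(1+O(\ell^{-1/4})\big)\qquad(\ell\ge1,\ r\ge\ell+\ell^{1/2}),\label{eq:B2}\\
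(\sh_\ell,\sh_\ell')=(1,i)\,e^{i(r-\vartheta_\ell)}+O(r_\ell^2/r)\qquad(r\ge r_\ell^2).\label{eq:B3}
\end{gather}
Here $S=\sqrt{r^2-\ell^2}-\ell\arccos(\ell/r)-\pi/4$ and $\omega=S'=\sqrt{1-\ell^2/r^2}$. The first two follow from the uniform Airy approximation \cite[Ch.~11, \S10]{ol}, and the third is Hankel's approximation with its error bound \cite[Ch.~7, \S13]{ol}.

Set $\tilde M_\ell=M_\ell$ for $\ell\ne0$. Set $M_0=\min(r^{1/2},1)$ and $\tilde M_0=M_0(1+\log_+(1/r))$, so that $|j_0|\le CM_0$ and $|y_0|\le C\tilde M_0$. Directly from the definitions,
\begin{equation}\label{eq:M}
\begin{gathered}
M_\ell\le Cr_\ell^{1/6},\qquad M_\ell\le C\ \ (r\ge2r_\ell),\qquad M_\ell\le C(r/r_\ell)^{1/2}\ \ (r\le r_\ell/2),\\
\int_0^{2r_\ell}\tilde M_\ell^2\,\frac{dr}r\le C,\qquad \sum_{\ell:\ r/2\le r_\ell\le2r}M_\ell(r)^2\le Cr .
\end{gathered}
\end{equation}
By the differential equation, $j_\ell'$ and $y_\ell'$ are also uniformly bounded for $r\ge2r_\ell$.

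For functions of $r$, and of $(r,\theta)$, we use the norms
\[
\|v\|_\delta^2=\int_0^\infty|v|^2\langle r\rangle^{-2\delta}\,\frac{dr}r,\qquad
\|v\|_{X^s_\delta}^2=\sum_\ell\langle\ell\rangle^{2s}\|v_\ell\|_\delta^2 .
\]
We also use the Moser estimates \cite[\S2.8]{bcd}. For $t>0$,
\[
\|v_1v_2\|_{H^t}\le C\big(\|v_1\|_\infty\|v_2\|_{H^t}+\|v_1\|_{H^t}\|v_2\|_\infty\big).
\]
If $\Psi$ is smooth, $\Psi(0)=0$ and $\|v\|_\infty\le1$, then $\|\Psi(v)\|_{H^t}\le C\|\Psi\|_{C^n}\|v\|_{H^t}$, where $n$ depends only on $t$ and the $C^n$ norm is taken on a fixed ball.

\subsection{Mapping properties}

Define $\cP$ and $\cG$ mode by mode:
\[
(\cP g)_\ell=2e^{-i\vartheta_\ell}g_\ell\,j_\ell,\qquad
\cG_\ell v(r)=y_\ell(r)\int_0^rj_\ell v\,\frac{dr'}{r'}-j_\ell(r)\int_{r_\ell}^ry_\ell v\,\frac{dr'}{r'} .
\]
The operator on the left of \eqref{eq:w} annihilates $\cP g$ and maps $\cG v$ to $v/r$. Moreover, \eqref{eq:interior} gives $g$ when applied to $\cP g$, and $0$ when applied to $\cG v$. Since $\mathcal E_\ell$ is nondecreasing and equals $1$ for $r\ge\ell$, the kernel of $\cG_\ell$ with respect to $dr'/r'$ is bounded by
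\begin{equation}\label{eq:kernel}
CM_\ell(r)\tilde M_\ell(r')\,\mathbf 1_{\{r'\le\max(r,r_\ell)\}}.
\end{equation}

\begin{lemma}\label{lem:G}
Let $0<\delta<1/2$. With constants depending only on $\delta$,
\begin{gather}
\|\cG_\ell v\|_\delta\le C\|v\|_\delta,\qquad C^{-1}r_\ell^{-\delta}\le\|j_\ell\|_\delta\le Cr_\ell^{-\delta},\label{eq:G1}\\
|\cG_\ell v(r)|\le CM_\ell(r)\max(r,r_\ell)^\delta\|v\|_\delta .\label{eq:G2}
\end{gather}
If $w=\cP g+\cG v$, then
\begin{equation}\label{eq:G3}
|w_\ell(r)|+|w_\ell'(r)|\le Cr^\delta\big(|g_\ell|+\|v_\ell\|_\delta\big)\qquad(r\ge2r_\ell),
\end{equation}
and for $0\le\sigma<s-1/2$,
\begin{equation}\label{eq:G4}
\sum_\ell\langle\ell\rangle^\sigma|w_\ell(r)|\le C_{s,\sigma}\min(r^{1/2},r^\delta)\big(\|g\|_{H^s}+\|v\|_{X^s_\delta}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $\|M_\ell\|_\delta\le Cr_\ell^{-\delta}$ and $\|\tilde M_\ell\mathbf 1_{\{r\le2r_\ell\}}\|_{-\delta}\le Cr_\ell^\delta$. This bounds the part of \eqref{eq:kernel} with $r'\le2r_\ell$. The rest is bounded and supported in $2r_\ell\le r'\le r$, so Hardy's inequality applies. The lower bound for $\|j_\ell\|_\delta$ comes from \eqref{eq:B2} on $[2r_\ell,4r_\ell]$.

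Cauchy--Schwarz in $r'$ gives \eqref{eq:G2}. It also gives \eqref{eq:G3}, since $(\cG_\ell v)'$ is obtained by differentiating only the factors outside the integrals. Finally, $M_\ell\max(r,r_\ell)^\delta\le C\min(r^{1/2},r^\delta)$ unless $r/2\le r_\ell\le2r$. Cauchy--Schwarz in $\ell$ and the last bound in \eqref{eq:M} give \eqref{eq:G4}.
\end{proof}

\begin{lemma}\label{lem:int}
Let $w$ be continuous with $|w|\le C\min(r^{1/2},1)$. Then $r^{-1/2}w$ is a solution of \eqref{eq:main} with interior data $g$ if and only if, mode by mode,
\begin{equation}\label{eq:int}
w=\cP g+\kappa\,\cG\cN(w).
\end{equation}
\end{lemma}

\begin{proof}
For a solution, $w_\ell-\kappa\cG_\ell\cN(w)_\ell$ solves the homogeneous equation and is $O(r^{1/2})$ at $0$. So it is a multiple of $j_\ell$, and \eqref{eq:interior} identifies the multiple. Conversely, \eqref{eq:int} gives a bounded solution on $\R^2\setminus\{0\}$. The singularity is removable, and elliptic regularity gives smoothness.
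\end{proof}

\section{Asymptotics of small solutions}

Let $\cN_0(z)=\min(|z|,\epsilon_0)^2z$. This function has Lipschitz constant $3\epsilon_0^2$ on $\C$.

\begin{proposition}\label{prop:trunc}
Let $0<s<1$ and $0<\delta<1/2$, and let $\epsilon_0$ be small in terms of $\delta$. For $g\in L^2$ the equation $w=\cP g+\kappa\cG\cN_0(w)$ has a unique solution $w[g]\in X^0_\delta$, and
\[
\|w[g]-w[\tilde g]\|_{X^0_\delta}\le C\|g-\tilde g\|_{L^2},\qquad
\|w[g]\|_{X^s_\delta}+\|\cN_0(w[g])\|_{X^s_\delta}\le C\|g\|_{H^s}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:G1} the right side of the equation is a contraction. This gives existence, uniqueness and the first estimate. The equation commutes with rotations, so we may take $\tilde g=g(\cdot+\theta_0)$. Squaring and integrating against $|\theta_0|^{-1-2s}d\theta_0$ gives the second estimate.
\end{proof}

By Lemma~\ref{lem:int}, any solution with $|w|\le\epsilon_0$ and interior data $g\in L^2$ equals $w[g]$. We must show that the truncation is inactive for small $g$.

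Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and let $\chi_r=\chi(r^{-1/4}D_\theta)$. For $r\ge4$ define the amplitudes $\cA[w]=(\alpha,\beta)$ by
\[
\alpha=\tfrac12e^{ir}\chi_r(w+iw'),\qquad \beta=\tfrac12e^{-ir}\chi_r(w-iw').
\]
Then $\tilde w:=\chi_rw=e^{-ir}\alpha+e^{ir}\beta$. By \eqref{eq:G3}, for every $t\ge0$,
\begin{equation}\label{eq:A}
\|\cA[\cP g+\cG v](r)\|_{H^t}\le Cr^\delta\big(\|g\|_{H^t}+\|v\|_{X^t_\delta}\big),
\end{equation}
and the same holds with any other weight on the Fourier coefficients. If $w$ solves \eqref{eq:w}, then
\begin{equation}\label{eq:ode}
\alpha'=\frac{i\kappa}{2r}e^{ir}\cN(\tilde w)+E_-,\qquad \beta'=-\frac{i\kappa}{2r}e^{-ir}\cN(\tilde w)+E_+,
\end{equation}
where $E_\pm$ are combinations, with bounded scalar coefficients, of
\begin{equation}\label{eq:errors}
r^{-2}\big(D_\theta^2-\tfrac14\big)\tilde w,\qquad r^{-1}\big(\chi_r\cN(w)-\cN(\chi_rw)\big),\qquad (\partial_r\chi_r)(w\pm iw').
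\end{equation}
The same is true with $\cN_0$ in place of $\cN$. The nonoscillating part of \eqref{eq:ode} has the flow
\[
\Phi_\varsigma(\alpha,\beta)=\Big(\alpha\,e^{\frac{i\kappa}2(|\alpha|^2+2|\beta|^2)\varsigma},\ \beta\,e^{-\frac{i\kappa}2(|\beta|^2+2|\alpha|^2)\varsigma}\Big)
\]
in the variable $\varsigma=\log r$. Its derivatives of order $n$ are $O(\langle\varsigma\rangle^n)$ on bounded sets.

\begin{lemma}\label{lem:ode}
Let $q\in\{2,\infty\}$ and $0<\nu\le1/4$. Suppose $\cA=(\alpha,\beta)$ solves \eqref{eq:ode} for $r\ge4$, with $|\cA|\le1$, $\|\cA\|_{L^q}\le B$ and $\|E_\pm\|_{L^q}\le Br^{-1-3\nu}$. Then there are bounded $f,b$ with
\begin{equation}\label{eq:limit}
\|\Phi_{-\log r}\cA(r)-(f,b)\|_{L^q}+\|\cA(r)-\Phi_{\log r}(f,b)\|_{L^q}\le CBr^{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\cN(\tilde w)=e^{-ir}(|\alpha|^2+2|\beta|^2)\alpha+e^{ir}(|\beta|^2+2|\alpha|^2)\beta+e^{-3ir}\alpha^2\bar\beta+e^{3ir}\beta^2\bar\alpha .
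\]
So $\cA'=r^{-1}\big(V(\cA)+(\partial_rQ)(r,\cA)\big)+(E_-,E_+)$, where $V$ generates $\Phi$, and $Q$ is cubic in $\cA$ and periodic in $r$. The function $\tilde\cA=\cA-r^{-1}Q(r,\cA)$ then satisfies $\tilde\cA'=r^{-1}V(\tilde\cA)+O(|E_-|+|E_+|+r^{-2}|\cA|)$. Hence $\frac d{dr}\Phi_{-\log r}\tilde\cA$ has $L^q$ norm $O(Br^{-1-3\nu}\log r)$. Integration gives the first bound, even with $r^{-2\nu}$. Applying $\Phi_{\log r}$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}(i)]
We may assume $1/2<s<1$. Put $\sigma=(2s-1)/4$, $\nu=\sigma/16$, $\delta=\nu/2$, $\sg=\|g\|_{H^s}$ and $w=w[g]$. By Proposition~\ref{prop:trunc} and \eqref{eq:G4},
\begin{equation}\label{eq:holder}
\|w(r)\|_{C^\sigma}+\|\cN_0(w(r))\|_{C^\sigma}\le C\sg\min(r^{1/2},r^\delta).
\end{equation}
Therefore $w-\tilde w$ and $\chi_r\cN_0(w)-\cN_0(\tilde w)$ are $O(\sg r^{\delta-\sigma/4})$ uniformly in $\theta$. The symbol of $\partial_r\chi_r$ is $O(1/r)$ and is supported where $|\ell|\sim r^{1/4}$. So \eqref{eq:G3} bounds the other two terms in \eqref{eq:errors}, and we get $\|E_\pm\|_\infty\le C\sg r^{-1-3\nu}$.

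Let $H(z)=\int_0^{|z|}\min(\rho,\epsilon_0)^2\rho\,d\rho$ and $e=|\cA|^2-\kappa r^{-1}H(\tilde w)$. Then $e$ is comparable to $|\cA|^2$. From \eqref{eq:ode} with $\cN_0$,
\[
e'=\kappa r^{-2}H(\tilde w)+O\big((|E_-|+|E_+|)|\cA|\big).
\]
Gronwall's inequality at each fixed $\theta$ gives $|\cA|\le C\sg$ for $r\ge4$. With \eqref{eq:holder} this gives $|w|\le C\sg\min(r^{1/2},1)$. If $\sg$ is small, the truncation is inactive at both $w$ and $\tilde w$. Lemma~\ref{lem:int} now yields the solution $u[g]$. Lemma~\ref{lem:ode}, with $q=\infty$ and $B=C\sg$, yields \eqref{eq:asy}.

Green's formula gives $\im\int\bar ww'\,d\theta=0$ for each $r$, and $w'$ is bounded for $r\ge1$ by elliptic estimates. Since $\im(\overline{\tilde w}\,\chi_rw')=|\beta|^2-|\alpha|^2$, letting $r\to\infty$ gives $\|f\|_{L^2}=\|b\|_{L^2}$. For fixed $r$, the map $g\mapsto\Phi_{-\log r}\cA[w](r)$ is $L^2$-continuous by \eqref{eq:A} and Proposition~\ref{prop:trunc}. By \eqref{eq:limit}, so is its uniform limit $g\mapsto(f,b)$.

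Suppose two of these solutions have the same $(f,b)$. Their difference $h$ is $O(r^{-\nu})$, so $h\in X^0_{-\delta}$. Let $v$ be the difference of the terms $\kappa\cN(w)$, so that $|v|\le3\epsilon_0^2|h|$. In \eqref{eq:int} the coefficients of $j_\ell$ and $y_\ell$ in $h_\ell$ converge as $r\to\infty$, and their limits must vanish. Thus
\[
\int_0^\infty j_\ell v_\ell\,\frac{dr'}{r'}=0,\qquad
h_\ell=j_\ell\int_r^\infty y_\ell v_\ell\,\frac{dr'}{r'}+y_\ell\int_0^rj_\ell v_\ell\,\frac{dr'}{r'} .
\]
These identities say that $h_\ell=\cG_\ell^{\,t}v_\ell$, where the transpose is taken with respect to $dr/r$. The dual of \eqref{eq:G1} gives $\|h\|_{X^0_{-\delta}}\le C\epsilon_0^2\|h\|_{X^0_{-\delta}}$, so $h=0$.
\end{proof}

Let $\Pi_{>\lambda}$ be the projection onto $|\ell|>\lambda$. It annihilates $\cN(\chi(3D_\theta/\lambda)w)$, and therefore
\begin{equation}\label{eq:tail}
\|\Pi_{>\lambda}\cN(w)\|_{L^2}\le C\|w\|_\infty^2\|\Pi_{>\lambda/6}w\|_{L^2}.
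\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asy}(ii)]
Keep $\sigma$ and $\nu$ as above, let $0<\delta\le\nu/2$, and put $\cT(\lambda)=\|\Pi_{>\lambda}w\|_{X^0_\delta}$. By \eqref{eq:int} and \eqref{eq:tail},
\[
\cT(\lambda)\le C_\delta\|\Pi_{>\lambda}g\|_{L^2}+C_\delta\,\sg^2\,\cT(\lambda/6).
\]
Multiply by $\lambda^t$ and take the $\ell^2$ norm over finitely many $\lambda=6^n$. For $\sg$ small in terms of $t$ and $\delta$, the last term is absorbed, and we obtain
\begin{equation}\label{eq:high}
\|w\|_{X^t_\delta}\le C\|g\|_{H^t},\qquad \|\cN(w)\|_{X^t_\delta}\le C\sg^2\|g\|_{H^t}.
\end{equation}
Apply \eqref{eq:A} to $w-\cP g$, and the Moser estimate to $\Phi_{-\log r}-\Id$, using $\Phi_\varsigma(\sg Z)=\sg\Phi_{\sg^2\varsigma}(Z)$. This gives
\[
\|\Phi_{-\log r}\cA[w]-\cA[\cP g]\|_{H^t}\le C\sg^2r^{2\delta}\|g\|_{H^t}.
\]
By \eqref{eq:B3}, $\cA[\cP g]=(g,\Slin g)+O(\sg r^{-\nu})$ in $L^2$. With \eqref{eq:limit}, the part of $(f-g,b-\Slin g)$ at frequencies $\langle\ell\rangle\ge\lambda$ therefore has $L^2$ norm at most
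\[
C\big(\sg^2r^{2\delta}\lambda^{-t}\|g\|_{H^t}+\sg r^{-\nu}\big)\qquad\text{for all }r\ge4.
\]
Take $r=4(\lambda^t/\sg)^{1/\nu}$, choose $\delta$ with $2\delta t/\nu<\eta$, and sum over dyadic $\lambda$. This proves \eqref{eq:tame}.

Now let $g\in C^\infty$ with $\sg\le c$, and take $\delta=\nu/2$. By \eqref{eq:G3}, $\Phi_{-\log r}\cA[w]$ is $O(r^{2\delta})$ in $C^\sigma$. It converges uniformly at the rate $r^{-\nu}$, so $f,b\in C^{\sigma/2}$. For $0<\rho<1/8$ write $w=w^\flat+w^\sharp$ with $w^\flat=\chi(D_\theta/\rho\lambda)w$. By \eqref{eq:holder} and \eqref{eq:asy},
\[
\|w^\sharp(r)\|_\infty\le C\min\Big((\rho\lambda)^{-\sigma}\langle r\rangle^\delta,\ (\rho\lambda)^{-\sigma/2}\log(2+r)+r^{-\nu}\Big).
\]
This tends to $0$ as $\lambda\to\infty$, uniformly for $r\le\exp(\lambda^{\sigma/4})$.

Expand $\cN(w^\flat+w^\sharp)$. The term $\cN(w^\flat)$ has no frequencies above $\lambda$. The terms linear in $w^\sharp$ contribute to those frequencies only through $\Pi_{>(1-2\rho)\lambda}w$. Arguing as for \eqref{eq:tail}, the remaining terms contribute at most $C\|w^\sharp\|_\infty\|\Pi_{>\lambda/6}w\|_{L^2}$. The region $r>\exp(\lambda^{\sigma/4})$ is negligible because of the weight. Hence
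\[
\cT(\lambda)\le C\epsilon_0^2\,\cT((1-2\rho)\lambda)+o(1)\,\cT(\lambda/6)+O(\lambda^{-\infty}),
\]
with $C$ independent of $\rho$. We may assume $C\epsilon_0^2\le1/4$. Given $t$, choose $\rho$ with $(1-2\rho)^{-t}\le2$. Induction on the size of $\lambda$ gives $\cT(\lambda)=O(\lambda^{-t})$. So $w$ and $\cN(w)$ lie in every $X^t_\delta$. As before, $\|\Pi_{>\lambda}(f,b)\|_{L^2}\le C_t(\lambda^{-t}r^\nu+r^{-\nu})$ for all $r\ge4$ and all $t$, and thus $f,b\in C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}(iii)]
We may assume $\eta<1$. By interpolation, $\|w(r)\|_{H^{1/4}}=O(r^{(1-\eta)/4})$. So $w$ and $\cN(w)$ lie in $X^{1/4}_{\delta'}$ with $\delta'=1/4-\eta/8$. Then \eqref{eq:int} and \eqref{eq:G1} give $g\in H^{s'}$ with $s'=\eta/8$.

Take $\nu=s'/16$ and $\delta=\nu/2$. For small $\epsilon$, Proposition~\ref{prop:trunc} gives $\cN(w)\in X^{s'}_\delta$. Use \eqref{eq:G3} for $r_\ell\le r/2$ and the hypothesis on $\partial_\theta u$ for $r_\ell>r/2$. This gives
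\[
\|\Pi_{>r^{1/4}/12}\,w(r)\|_{L^2}\le C\big(r^{\delta-s'/4}+r^{-\eta}\big)\le Cr^{-3\nu}.
\]
By \eqref{eq:tail} and \eqref{eq:G3}, the terms \eqref{eq:errors} are $O(r^{-1-3\nu})$ in $L^2$. Elliptic estimates give $|\cA|\le C\epsilon$. Lemma~\ref{lem:ode} with $q=2$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:formal}
Let $F\in C^\infty(\US^1)$ and $N\ge1$. For all small $\epsilon>0$ there is a solution of \eqref{eq:main} with $\|f-\epsilon F\|_{H^N}\le\epsilon^N$.
\end{corollary}

\begin{proof}
Take $s=1$, $t=3N+3$, $\lambda=\epsilon^{-1/2}$ and $\Pi=\Id-\Pi_{>\lambda}$. By \eqref{eq:tame} with $\eta=1$, the map $g\mapsto\Pi(\epsilon F+g-f[g])$ preserves the ball $\|g\|_{H^t}\le\epsilon(1+\|F\|_{H^t})$ in the range of $\Pi$. At a fixed point, which exists by Brouwer's theorem, $\Pi(f-\epsilon F)=0$. The remaining frequencies contribute $O(\epsilon\lambda^{N+1-t})=O(\epsilon^{N+2})$ in $H^N$.
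\end{proof}

\section{The linearization at a radial solution}

For small $a>0$ let $W=w[ae^{i\pi/4}]$. Since $\cP(ae^{i\pi/4})=2aj_0$, uniqueness shows that $W$ is real and radial. Its data are constants $f=\bar b=Ae^{i\phi}$, which depend continuously on $a$. Write $\phi=\pi/4+\varphi$. By \eqref{eq:tame}, $A=a+O(a^2)$ and $\varphi=O(a)$. With $\se=\kappa A^2$,
\begin{equation}\label{eq:W}
W=2A\cos\psi+O(ar^{-\nu}),\qquad \psi=r-\tfrac32\se\log r-\phi .
\end{equation}
Multiplying these solutions by constant phases, we obtain every small constant as incoming data.

The derivative of $\cN$ at $W$ is $\cN'(W)h=3W^2\re h+iW^2\im h$. For $\ell\ge1$ and $\mu\in\{1,3\}$, let $p_\mu=p_{\mu,\ell}$ be the real solution of
\[
p_\mu=j_\ell+\kappa\mu\,\cG_\ell(W^2p_\mu).
\]
By Lemma~\ref{lem:G} it exists and is unique, $\|p_\mu\|_\delta\le C\ell^{-\delta}$, and $|p_\mu|\le CM_\ell$ for $r\le2\ell$. We have $p_\mu=\re(\bar\zeta_\mu\sh_\ell)$ and $p_\mu'=\re(\bar\zeta_\mu\sh_\ell')$, where
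\begin{equation}\label{eq:zeta}
\zeta_\mu(r)=1-\kappa\mu\int_\ell^ry_\ell W^2p_\mu\,\frac{dr'}{r'}+i\kappa\mu\int_0^rj_\ell W^2p_\mu\,\frac{dr'}{r'} .
\end{equation}
Throughout this section $\ell$ is large, $R\ge2\ell$, and $|\se|\log R\le\Lambda$ for a fixed $\Lambda$. Constants may depend on $\Lambda$.

\begin{lemma}\label{lem:avg}
For $\ell+\ell^{1/2}\le r\le\min(R,\ell^{3/2})$,
\begin{equation}\label{eq:inner}
\zeta_\mu(r)=\exp\big(i\mu\se\arccosh(r/\ell)\big)+O(\ell^{-\nu}).
\end{equation}
If $\ell\in4\NN$ and $\ell^{3/2}\le r\le R$, then $e^{-i\varphi}r^{-3i\se/2}\zeta_\mu(r)=q_\mu(r/\ell^2)+O(\ell^{-\nu})$, where $q_\mu(\varrho)$ solves
\begin{equation}\label{eq:model}
\varrho\,\frac{dq}{d\varrho}=i\se\Big(\big(\mu-\tfrac32\big)q+\frac\mu2e^{i/\varrho}\,\bar q\Big)
\end{equation}
with the initial condition
\begin{equation}\label{eq:init}
\varrho_0^{-i\se(\mu-3/2)}q_\mu(\varrho_0)=e^{i(\mu\se\log2-\varphi)}e^{i(\mu-3)\se\log\ell},\qquad \varrho_0=\ell^{-1/2}.
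\end{equation}
\end{lemma}

\begin{proof}
Let $r_*=\ell+\ell^{1/2}$. The integral of $M_\ell^2/r$ over $|r-\ell|\le\ell^{1/2}$ is $O(\ell^{-1/4})$, and $\mathcal E_\ell\le\exp(-c\ell^{1/4})$ for $r\le\ell-\ell^{1/2}$. So $\zeta_\mu(r_*)=1+O(\ell^{-1/4})$. Differentiating \eqref{eq:zeta} gives
\[
\zeta'=\frac{i\kappa\mu W^2}{2r}\big(|\sh_\ell|^2\zeta+\sh_\ell^2\bar\zeta\big).
\]
By \eqref{eq:B2} and \eqref{eq:W}, for $r\ge r_*$ this becomes
\begin{equation}\label{eq:zode}
\zeta'=\frac{i\mu\se}{2r\omega}\Big((2+e^{2i\psi}+e^{-2i\psi})(\zeta+e^{2iS}\bar\zeta)+O(\ell^{-\nu}|\zeta|)\Big).
\end{equation}
The coefficients have bounded integral over $[r_*,R]$, because $\int_\ell^Rdr/(r\omega)=\arccosh(R/\ell)$.

In such a linear system, a coefficient $B(r)$ whose primitive $\int^rB$ is uniformly $O(\eta)$ can be dropped at a cost $O(\eta)$. To see this, substitute $\zeta-(\int^rB)\zeta$ for $\zeta$ and use Gronwall's inequality. We apply this to the terms with a factor $e^{i\Psi}$.

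For $\Psi=\pm2\psi$, $2S$ and $2(S+\psi)$ we have $|r\omega\Psi'|\ge c\ell^{1/2}$ on $[r_*,R]$, since $r\omega\ge r\omega^2\ge r-\ell$. For $\Psi=2(S-\psi)$ the same bound holds on $[r_*,\ell^{3/2}]$, since $|\Psi'|\ge\ell^2/(2r^2)$ there. In each case $1/(r\omega\Psi')$ is algebraic of bounded degree, so it has a bounded number of intervals of monotonicity. Integration by parts gives $\int e^{i\Psi}dr/(r\omega)=O(\ell^{-1/2})$ over any subinterval.

For $r\le\ell^{3/2}$ only the term $i\mu\se\zeta/(r\omega)$ remains, and this proves \eqref{eq:inner}. For $r\ge\ell^{3/2}$ we must also keep the phase $2(S-\psi)$. In this range $\omega=1+O(1/\ell)$, and for $\ell\in4\NN$,
\[
S-\psi=\varphi+\frac{\ell^2}{2r}+\frac32\se\log r+O(\ell^{-1/2})\pmod{2\pi}.
\]
Substituting this in $\zeta'=i\mu\se r^{-1}(\zeta+\frac12e^{2i(S-\psi)}\bar\zeta)$ gives \eqref{eq:model}. At $r=\ell^{3/2}$, \eqref{eq:inner} reads $\zeta_\mu=(2\ell^{1/2})^{i\mu\se}+O(\ell^{-\nu})$. This gives \eqref{eq:init}, because $\frac\mu2-\frac94+\frac12(\mu-\frac32)=\mu-3$.
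\end{proof}

As $\varrho\to\infty$ the right side of \eqref{eq:model} tends to $\se B_\mu q$, where
\[
B_3q=3i\re q,\qquad B_1q=\im q,\qquad B_\mu^2=0 .
\]

\begin{proposition}\label{prop:lin}
There are real-linear maps $T_1,T_3$ of $\C$, depending only on $a$, continuous in $a$ and tending to $\Id$ as $a\to0$, with the following property. Put
\begin{gather*}
Z_\mu(\tau)=(\Id-2\tau B_\mu)\,T_\mu\, e^{i(\mu-3)\tau},\\
L_\tau\xi=Z_3\re\xi+iZ_1\im\xi,\qquad L^+_\tau\xi=\bar Z_3\re\xi+i\bar Z_1\im\xi .
\end{gather*}
Let $\ell\in4\NN$, $R\ge\ell^5$, $\xi\in\C$ and $h=(p_3\re\xi+ip_1\im\xi)\cos\ell\theta$. Then, with $\tau=\se\log\ell$,
\begin{equation}\label{eq:lin}
d\Phi_{-\log R}\big(\cA[W](R)\big)\,\cA[h](R)=\Big(\tfrac12\big(e^{i\phi}L_\tau\xi,\ e^{-i\phi}L^+_\tau\xi\big)+O(\ell^{-\nu}|\xi|)\Big)\cos\ell\theta .
\end{equation}
\end{proposition}

\begin{proof}
We first solve \eqref{eq:model}, whose coefficients do not depend on $\ell$. For $\varrho\le1$ put
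\[
\tilde q=\varrho^{-i\se(\mu-3/2)}q,\qquad \hat q=\tilde q+\tfrac12\mu\se\,\varrho^{1-i\se(2\mu-3)}e^{i/\varrho}\,\overline{\tilde q}.
\]
Differentiation gives $|\hat q'|\le C|\se||\hat q|$ on $(0,1]$. Hence $q(1)=T^-\tilde q(\varrho_0)+O(\varrho_0)$, with $T^-=\Id+O(\se)$.

For $\varrho\ge1$ put $\check q=(\Id-\se\log\varrho\,B_\mu)q$. Then $|\check q'|\le C|\se|\varrho^{-2}(1+\log\varrho)^2|\check q|$. Hence $\check q(\varrho)=T^+q(1)+O(\varrho^{-1/2})$, with $T^+=\Id+O(\se)$. Both $T^\pm$ are continuous in $\se$.

Let $T_\mu$ be multiplication by $e^{i(\mu\se\log2-\varphi)}$ followed by $T^+T^-$. From now on evaluate $q_\mu$ at $R/\ell^2$. Since $\se\log R=2\tau+\se\log(R/\ell^2)$ and $B_\mu^2=0$, condition \eqref{eq:init} gives
\begin{equation}\label{eq:Z}
(\Id-\se\log R\,B_\mu)\,q_\mu=Z_\mu(\tau)+O(\ell^{-1/2}).
\end{equation}

Put $\Omega=e^{i\phi}R^{3i\se/2}$. By \eqref{eq:limit}, $\cA[W](R)=(A\Omega,A\bar\Omega)+O(R^{-\nu})$. By \eqref{eq:B3} and Lemma~\ref{lem:avg}, the coefficient of $\cos\ell\theta$ in $\cA[h](R)$ is, up to $O(\ell^{-\nu}|\xi|)$,
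\[
(\dot\alpha,\dot\beta)=\tfrac12\big(\Omega\,(q_3\re\xi+iq_1\im\xi),\ \bar\Omega\,(\bar q_3\re\xi+i\bar q_1\im\xi)\big).
\]
The resulting variations of $|\alpha|^2+2|\beta|^2$ and $|\beta|^2+2|\alpha|^2$ are $A(3\re q_3\re\xi\pm\im q_1\im\xi)$, with the upper sign for the first. So the first component of the differential is
\[
\tfrac12e^{i\phi}\Big(q_3\re\xi+iq_1\im\xi-i\se\log R\,\big(3\re q_3\re\xi+\im q_1\im\xi\big)\Big),
\]
and the second is
\[
\tfrac12e^{-i\phi}\Big(\bar q_3\re\xi+i\bar q_1\im\xi+i\se\log R\,\big(3\re q_3\re\xi-\im q_1\im\xi\big)\Big).
\]
By \eqref{eq:Z}, these agree with \eqref{eq:lin}.
\end{proof}

The determinant of the real-linear map $L_\tau$ is $D(\tau;a)=\re(\bar Z_3Z_1)$. As $a\to0$ we have $Z_3\to1-6i\tau$ and $Z_1\to e^{-2i\tau}+2\tau\sin2\tau$. Thus $D(\cdot\,;a)$ converges in $C^1_{\mathrm{loc}}$ to the even function $D_0$ of \eqref{eq:D0}. Since $D_0(\pi/4)>0>D_0(\pi/2)$, there is a zero $\tau_0\in(\pi/4,\pi/2)$. It is simple, because $D_0'(\tau_0)=(6-128\tau_0^2)\sin2\tau_0$.

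Fix $0<\eta_0<1/4$ so that $|\partial_\tau D|\ge c$ on the interval $J=\kappa[\tau_0-2\eta_0,\tau_0+2\eta_0]$ for all small $a$. On $J$, the moduli $|Z_1|$ and $|Z_3|$ are bounded above and below, since $\Id-2\tau B_\mu$ has inverse $\Id+2\tau B_\mu$.

\section{Proof of the main theorem}

We perturb the radial solution by many harmonics of the frequency $k$, and choose them to cancel the corresponding harmonics of $f$ exactly. The amplitude $a$ serves as the extra unknown that compensates for the vanishing determinant at the first harmonic.

Fix $s_0$ with $1/2<s_0<\min(s,1)$. We use Theorem~\ref{thm:asy} with the exponent $s_0$, which determines $\nu<1/4$. Put $\eta_1=\eta_0/(\tau_0+\eta_0)$. Choose, in this order, $t\ge\max(s,1)$, $n_0\ge10$ and $\delta>0$ such that
\[
\eta_1t\ge3N+3,\qquad n_0\nu\ge t+s+2,\qquad \delta\le\min\big(\nu/2,\ 1/(30n_0)\big).
\]
For large $k\in4\NN$ let $K=\lfloor k^{\eta_1}\rfloor$, $R=k^{n_0}$ and $\tau_m=\se\log(mk)$.

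\emph{Step 1: the range of amplitudes.} Let $a^2\log k$ run over $[\tau_0-\eta_0/2,\tau_0+\eta_0/2]$. For large $k$ we then have $|\kappa\tau_1-\tau_0|\le\eta_0$, so $\tau_m\in J$ for $1\le m\le K$. The continuous function $a\mapsto D(\tau_1;a)$ has opposite signs at the two ends and is bounded away from zero there. So there is a subinterval $[a_1,a_2]$ on which
\begin{equation}\label{eq:cross}
|D(\tau_1;a)|\le(\log k)^{-2},\quad\text{with equality and opposite signs at }a_1,a_2 .
\end{equation}
For $m\ge2$ we have $|\tau_m-\tau_1|\ge A^2\log2\ge c/\log k$. Since $|\partial_\tau D|\ge c$ on $J$, it follows that
\begin{equation}\label{eq:nonres}
\|L_{\tau_m}^{-1}\|\le C\log k\qquad(2\le m\le K,\ a_1\le a\le a_2).
\end{equation}

\emph{Step 2: the nonlinear remainder.} Let $C_0=1+\sup|Z_1|/|Z_3|$, the supremum being over $J$ and small $a$. Let $x=c_0\epsilon k^{-s}$, and define the compact convex set
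\[
\Xi=\Big\{\xi\in\C^K:\ \im\xi_1=x,\ \ |\re\xi_1|\le C_0x,\ \ \sum_{m\ge2}m^{2t}|\xi_m|^2\le x^2\Big\}.
\]
For $(a,\xi)\in[a_1,a_2]\times\Xi$ take the interior data
\[
g=e^{i\pi/4}\Big(a+\frac12\sum_{m=1}^K\xi_m\cos mk\theta\Big).
\]
If $c_0$ is small and $k$ is large, then
\[
c\epsilon\le\|g\|_{H^s}\le\epsilon,\qquad \|g\|_{H^{s_0}}\le C(\log k)^{-1/2},\qquad \|g\|_{H^t}\le Ck^t .
\]
So every smallness condition of Section 3 holds for large $k$. By uniqueness, $w=w[g]$, $f$ and $b$ are even and $2\pi/k$-periodic in $\theta$. Let $f^m,b^m$ be the coefficients of $\cos mk\theta$ in $f,b$. We claim that
\begin{equation}\label{eq:rem}
\begin{gathered}
2e^{-i\phi}f^m=L_{\tau_m}\xi_m+\rho_m,\qquad 2e^{i\phi}b^m=L^+_{\tau_m}\xi_m+\rho^+_m,\\
\sum_{m=1}^Km^{2t}\big(|\rho_m|^2+|\rho^+_m|^2\big)\le Ck^{-2\nu}x^2 .
\end{gathered}
\end{equation}

For $2\pi/k$-periodic $v$ let $|v|_*$ be the $H^t$ norm of $v(\cdot/k)$, and let $X^*_\delta$ be the corresponding version of $X^t_\delta$. The Moser estimates hold for $|\cdot|_*$ uniformly in $k$. The difference $h=w-W$ lies in $X^*_\delta$ by \eqref{eq:high}, and
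\[
h=\sum_m\xi_mj_{mk}\cos mk\theta+\kappa\cG\big(\cN'(W)h+Q(h)\big),\qquad Q(h)=W(2|h|^2+h^2)+|h|^2h .
\]
Since $W$ is radial,
\[
|\cN'(W)h|_*\le Ca^2|h|_*,\qquad |Q(h)|_*\le C(a+\|h\|_\infty)\|h\|_\infty|h|_* .
\]
As $a+\sup|h|\to0$, estimate \eqref{eq:G1} gives $\|h\|_{X^*_\delta}\le Cx$. Then \eqref{eq:G2}, \eqref{eq:M} and Cauchy--Schwarz give
\[
\|h(r)\|_\infty\le Cxk^{1/6}\langle r\rangle^\delta\le Ck^{-1/3}\langle r\rangle^\delta .
\]
Consequently $\|Q(h)\|_{X^*_{2\delta}}\le Ck^{-1/3}x$.

The function $h^{\mathrm{lin}}=\sum_m(p_{3,mk}\re\xi_m+ip_{1,mk}\im\xi_m)\cos mk\theta$ solves the same equation without $Q$. So $\|h-h^{\mathrm{lin}}\|_{X^*_{2\delta}}\le Ck^{-1/3}x$. Since $R^\delta\le k^{1/30}$, estimate \eqref{eq:A} gives
\[
|\cA[h](R)|_*\le Ck^{1/30}x,\qquad |\cA[h-h^{\mathrm{lin}}](R)|_*\le Ck^{-4/15}x .
\]
Expand $\Phi_{-\log R}$ about the constant $\cA[W](R)$. Its derivatives are bounded by powers of $\log R$, and $x\le k^{-1/2}$. So in the norm $|\cdot|_*$, at $r=R$,
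\[
\Phi_{-\log R}\cA[w]=\Phi_{-\log R}\cA[W]+d\Phi_{-\log R}(\cA[W])\,\cA[h^{\mathrm{lin}}]+O(k^{-1/4}x).
\]
The first term on the right is independent of $\theta$. Proposition~\ref{prop:lin} applies to each harmonic of the second, because $mk\le k^2$ and $|\se|\log R\le2n_0$. Finally, by \eqref{eq:limit}, the left side differs from $(f,b)$ by $O(R^{-\nu})$ in $L^2$. On the harmonics $m\le K$ this contributes $O(k^tR^{-\nu})=O(k^{-1}x)$ in the norm $|\cdot|_*$. This proves \eqref{eq:rem}.

\emph{Step 3: cancelling the incoming harmonics.} Put $F_m=2e^{-i\phi}f^m$, which is continuous in $(a,\xi)$ by Theorem~\ref{thm:asy}(i). Evaluate $Z_1,Z_3$ at $\tau_1$. By \eqref{eq:rem},
\begin{align*}
\re(\bar Z_3F_1)&=|Z_3|^2\re\xi_1+x\re(i\bar Z_3Z_1)+O(k^{-\nu}x),\\
\im(\bar Z_3F_1)&=xD(\tau_1;a)+O(k^{-\nu}x).
\end{align*}
By \eqref{eq:cross}, the second expression has opposite signs at $a=a_1$ and $a=a_2$, for all $\xi\in\Xi$. Choose the sign $\pm$ so that $\pm\im(\bar Z_3F_1)>0$ at $a_1$. Consider the map
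\begin{gather*}
\xi_m\mapsto\xi_m-L_{\tau_m}^{-1}F_m\quad(m\ge2),\qquad \re\xi_1\mapsto\re\xi_1-|Z_3|^{-2}\re(\bar Z_3F_1),\\
a\mapsto\text{the point of $[a_1,a_2]$ nearest to }a\pm\im(\bar Z_3F_1).
\end{gather*}
By \eqref{eq:nonres} and \eqref{eq:rem}, it sends $[a_1,a_2]\times\Xi$ into itself for large $k$. Brouwer's theorem gives a fixed point. There $a$ is not an endpoint, since both endpoints are moved inward. Hence $f^m=0$ for $1\le m\le K$.

\emph{Step 4: conclusion.} At the fixed point, $f-f_0$ has only frequencies $|\ell|\ge k^{1+\eta_1}$. By \eqref{eq:tame}, $\|f\|_{H^{t-1}}\le Ck^t$. So
\[
\|f-f_0\|_{H^N}\le Ck^{(1+\eta_1)(N+1-t)+t}\le Ck^{-N-1}\le k^{-N}.
\]
Next, $F_1=0$ gives $L_{\tau_1}\xi_1=O(k^{-\nu}x)$. Since $L^+_{\tau_1}\xi_1-\overline{L_{\tau_1}\xi_1}=2ix\bar Z_1$, estimate \eqref{eq:rem} yields $|b^1|\ge cx$. This is the last bound in \eqref{eq:mainest}. The first bound there, and the smoothness of $f$ and $b$, follow from Theorem~\ref{thm:asy}.

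For the final assertion take $s=1/2+1/j$, $N=j$ and $\epsilon=1$. Choose $k=k_j\ge2^j$ so large that $C(\log k_j)^{-1/2}\le1/j$ and $ck_j^{1/j}\ge1$. Then $f^{(j)}\to0$ in every $H^N$, while $\|b^{(j)}\|_{H^{s}}\ge k_j^{s-1/2-2/j}\to\infty$ for each fixed $s>1/2$. Theorem~\ref{thm:main} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
(i) Let $h$ be the difference of the functions $w$ for two solutions, and $v$ the difference of the terms $\kappa\cN(w)$. Since $r^{-1/2}h$ is outgoing,
\[
h_\ell(r)=-i\int_0^Rj_\ell(\min(r,r'))\,\sh_\ell(\max(r,r'))\,v_\ell(r')\,\frac{dr'}{r'} .
\]
The kernel is $O(\tilde M_\ell(r)\tilde M_\ell(r'))$. By \eqref{eq:M}, it has norm $O(\log R)$ on $L^2((0,R),dr/r)$, uniformly in $\ell$. Since $|v|\le3c^2(\log R)^{-1}|h|$, we get $h=0$ if $c$ is small.

(ii) Let $k=\lceil R^{3/4}\rceil$, and work with even $2\pi/k$-periodic functions of $\theta$. Let $\mathcal W$ be the space of such $g$ with $\sum|g_\ell|<\infty$. Let $\mathcal Z$ be the space of such continuous $w$ on $r\le R$ with $\sum_\ell\sup r^{-1/2}|w_\ell|<\infty$. Consider
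\begin{equation}\label{eq:cut}
w=\cP g+\kappa\cG\big(\mathbf 1_{\{r<R\}}\cN(w)\big).
\end{equation}
For $g=ae^{i\pi/4}$ it is solved on $r\le R$ by $W$, in view of the support of \eqref{eq:kernel}. The right side is smooth on $\mathcal W\times\mathcal Z$. The linearization of \eqref{eq:cut} in $w$ at $W$ acts separately on each cosine coefficient. It is invertible in the norm $\|\cdot\|_\delta$ by \eqref{eq:G1}, uniformly in $\ell$, and hence on $\mathcal Z$ by \eqref{eq:G2}. So \eqref{eq:cut} has a solution depending smoothly on $g\in\mathcal W$ near $ae^{i\pi/4}$.

Put $v=\kappa\mathbf 1_{\{r<R\}}\cN(w)$. Reading off the coefficient of $\bar\sh_\ell$ for large $r$, we see that $r^{-1/2}w$ solves the scattering problem with $u_{\mathrm{inc}}=r^{-1/2}\cP f$, where
\[
f_\ell=g_\ell+\tfrac12e^{i\vartheta_\ell}\Big(i\int_0^\infty j_\ell v_\ell\,\frac{dr}r-\int_{r_\ell}^\infty y_\ell v_\ell\,\frac{dr}r\Big).
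\]
Thus $g\mapsto f$ is smooth on $\mathcal W$. Write the coefficients of $\cos mk\theta$ in $g$ and $f$ as $\frac12e^{i\vartheta_{mk}}\xi_m$ and $\frac12e^{i\vartheta_{mk}}F_m$. The derivative at $ae^{i\pi/4}$ is then
\[
\xi_m\mapsto\zeta_3\re\xi_m+i\zeta_1\im\xi_m\qquad(m\ge1),
\]
where $\zeta_\mu$ is the limit as $r\to\infty$ of \eqref{eq:zeta}, for $\ell=mk$ and with $W$ cut off at $R$.

For $\ell>R/2$, the bound $|p_\mu|\le CM_\ell$ gives $\zeta_\mu=1+O(a^2)$. For $k\le\ell\le R/2$ the cutoff does not change $p_\mu$ on $r\le R$, and $R\le\ell^{3/2}$. So for $a^2\le C/\log R$, \eqref{eq:inner} shows that the determinant is
\[
d_\ell(a)=\cos\big(2A^2\arccosh(R/\ell)\big)+O(k^{-\nu}).
\]
Choose an interval $[a_1,a_2]$ on which $2A^2\arccosh(R/k)$ stays within $(\log R)^{-2}$ of $\pi/2$, and takes the two extreme values at the endpoints. On it $a^2$ is comparable to $1/\log R$, and $d_k(a_1)d_k(a_2)<0$. For $m\ge2$ and $mk\le R/2$ we have $\arccosh(R/mk)\le\arccosh(R/k)-\log2$. Hence $d_{mk}\ge c/\log R$ for all $m\ge2$.

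Fix $R$, keep the mean of $g$ equal to $ae^{i\pi/4}$, and put $x=\im\xi_1$. The implicit function theorem solves the equations $F_m=0$ $(m\ge2)$ and $\re(\bar\zeta_3F_1)=0$ for $\re\xi_1$ and $\xi_m$ $(m\ge2)$. The solution is smooth in $x$, continuous in $a\in[a_1,a_2]$, and vanishes at $x=0$. The remaining equation is
\[
\im(\bar\zeta_3F_1)=x\,d_k(a)+O(x^2)=0 .
\]
For each small $x\ne0$ it has a root $a$, by the intermediate value theorem. This gives a nonradial solution whose incoming data $f$ is constant, so that $u_{\mathrm{inc}}$ is a multiple of $J_0$.

By \eqref{eq:limit} and \eqref{eq:B3}, the radial solution with parameter $a'\le2a_2$ has incoming data of modulus $a'(1+o(1))$ as $R\to\infty$, and this modulus is continuous in $a'$. So one of these radial solutions, multiplied by a constant phase, has the same $f$. For small $x$, both solutions satisfy $r^{1/2}|u|\le Ca_2\le C'(\log R)^{-1/2}$ on $r<R$.
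\end{proof}

\end{document}
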